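\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bt}{\mathbf{b}_\theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The capillary Minkowski inequality]{The Minkowski inequality for capillary surfaces\\ with arbitrary contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Minkowski inequality for all embedded mean convex capillary surfaces in a half-space of $\R^3$ and all contact angles $\theta\in(0,\pi)$, with equality only for spherical caps. This settles in $\R^3$ a conjecture of Wang, Weng and Xia. Star-shapedness and outward minimality are not assumed, the topology is arbitrary, and mean convexity can be dropped if $H$ is replaced by $|H|$. The obtuse angles are reached through a new Bonnesen-type inequality for spherical caps which overhang their base.
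\end{abstract}

\maketitle

\section{Introduction}

Let $\R^3_+=\{x_3>0\}$; we call $\partial\R^3_+$ the \emph{wall}. Let $\Sigma\subset\overline{\R^3_+}$ be a smooth compact embedded surface which meets the wall exactly in $\partial\Sigma\neq\emptyset$. Together with a region $\widehat{\partial\Sigma}$ of the wall, it bounds a bounded open set $\Omega$. Denote by $\nu$ the outer unit normal and by $H$ the sum of the principal curvatures. We say that $\Sigma$ is a \emph{capillary surface} with contact angle $\theta\in(0,\pi)$ if $\nu_3=\cos\theta$ along $\partial\Sigma$. The model is the curved part of the boundary of
\[
U:=W\cap\{x_3\ge0\},\qquad\text{where}\quad W:=\{x:\ |x+\cos\theta\,e_3|\le1\}.
\]
Its images under dilations and horizontal translations are the \emph{spherical caps}. We write $\bt:=|U|$.

The capillary analogues of area and total mean curvature are, see \cite{WWX1},
\[
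\V_{1,\theta}:=|\Sigma|-\cos\theta\,|\widehat{\partial\Sigma}|,\qquad
\V_{2,\theta}:=\frac12\Big(\int_\Sigma H\,dA-\sin\theta\cos\theta\,|\partial\Sigma|\Big),
\]
and the capillary Minkowski inequality reads $\V_{2,\theta}\ge(3\bt\V_{1,\theta})^{1/2}$. For convex hypersurfaces it belongs to the family of Alexandrov--Fenchel inequalities, obtained in \cite{HWYZ} for $\theta\le\pi/2$ and in \cite{MWWX} for all angles. Using an inverse mean curvature type flow, Wang, Weng and Xia \cite{WWX2} proved it, in every dimension and for every angle, for hypersurfaces which are mean convex and star-shaped. They conjectured that mean convexity alone is sufficient. Our main result confirms this in $\R^3$, in a stronger form which needs no curvature assumption.

\begin{thm}\label{main}
Let $\Sigma\subset\overline{\R^3_+}$ be any capillary surface with contact angle $\theta\in(0,\pi)$. Then
\begin{equation}\label{mink}
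\int_\Sigma|H|\,dA\ \ge\ 2\sqrt{3\bt}\,\big(|\Sigma|-\cos\theta\,|\widehat{\partial\Sigma}|\big)^{1/2}+\sin\theta\cos\theta\,|\partial\Sigma|,
\end{equation}
and spherical caps are the only surfaces for which equality holds.
\end{thm}

Combining this with the capillary isoperimetric inequality \cite[Chapter 19]{Maggi}, we obtain the following chain of Alexandrov--Fenchel inequalities.

\begin{cor}
Every capillary surface in $\overline{\R^3_+}$ with $H\ge0$ and $\theta\in(0,\pi)$ satisfies
\[
\frac{\V_{2,\theta}}{3\bt}\ \ge\ \Big(\frac{\V_{1,\theta}}{3\bt}\Big)^{1/2}\ \ge\ \Big(\frac{|\Omega|}{\bt}\Big)^{1/3}.
\]
\end{cor}

For closed mean convex hypersurfaces, the Minkowski inequality is known in the star-shaped case by Guan--Li \cite{GL}, and in the outward minimizing case by Huisken, see \cite{GL,AFM}. For arbitrary closed embedded surfaces in $\R^3$, the inequality
\begin{equation}\label{closed}
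\int_\Sigma|H|\,dA\ge\sqrt{16\pi|\Sigma|}
\end{equation}
was proved very recently by Li--Li \cite{LL} and Fogagnolo--Mazzieri \cite{FM}; see also Luo--Wei \cite{LW}. By reflection, \eqref{closed} gives \eqref{mink} for $\theta=\pi/2$. In $\R^{n+1}$ with $n\ge3$ the closed and the capillary problems are both open, and we do not address them here.

Our overall strategy follows \cite{FM,LW}, where a hull of $\Omega$ is placed between $\Omega$ and its convex hull. In \cite{FM}, an integral-geometric estimate of Topping compares the total mean curvatures of the two hulls. The area hidden inside the first hull is controlled by the Minkowski formula and the circumradius, and the circumradius is bounded by the mean width. In the capillary problem the first and the last of these steps have to be replaced.

For the first step, we show that the least capillary area of a set enclosing a parallel set of $\Omega$ is, after subtraction of an explicit quadratic term, a concave function of the distance. The argument is in the spirit of the concavity of isoperimetric profiles \cite{BP}.

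The last step is the main difficulty, and it is caused by obtuse angles. The natural substitute for the circumscribed ball is a spherical cap which stands on the wall and contains $\Omega$. For $\theta>\pi/2$ a cap overhangs its base. If $\Omega$ wets a wide region, such a cap must be very large, and the resulting estimate is too weak. We therefore allow the enclosing cap to sink into the wall. This truncates it and produces a loss in the first step. The next theorem shows that the loss can always be afforded. Here $V$ denotes the mixed volume, convex bodies have interior points, and $U_\zeta:=U\cap\{x_3\ge\zeta\}$.

\begin{thm}\label{bonn}
Let $\theta\in(0,\pi)$ and let $K\subset\overline{\R^3_+}$ be a convex body which touches the wall. There are $t>0$ and $z\in\R^3$ such that $z+tK\subset U$ and
\begin{equation}\label{bonnineq}
4t\,\big(V(K,U_{z_3},U)-t\,V(K,K,U)\big)\ \ge\ \bt .
\end{equation}
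They can be chosen so that either \eqref{bonnineq} is strict, or, with $\rho=1/(2t)$, the body $K$ lies in a translate of $\rho U$ and $V(K,U,U)=\rho\,\bt$.
\end{thm}

For $\theta\le\pi/2$ one can take $z_3=0$. In general one cannot. If $K$ degenerates to a unit segment in the wall, then $z_3=0$ forces $t\le2\sin\theta$, and the left side of \eqref{bonnineq} tends to $0$ as $\theta\to\pi$. The proof of Theorem \ref{bonn} uses inner parallel bodies, a classical tool for Bonnesen-type inequalities, see \cite{SY,Bra} and \cite[Section 7.5]{Sch}, together with an exact formula for the loss caused by truncation.

The plan of the paper is the following. In Section \ref{sec2} we establish the concavity property and derive from it a lower bound for $\int_\Sigma|H|$ in terms of mixed volumes. In Section \ref{sec3} we prove Theorem \ref{bonn} and then Theorem \ref{main}.

\section{Least capillary area of enclosing sets}\label{sec2}

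\subsection{Basic formulas}

For $\nu\in\Sph^2$, the support function of $W$ and the corresponding support point are
\[
F(\nu):=1-\cos\theta\,\nu_3>0,\qquad \xi(\nu):=\nu-\cos\theta\,e_3 .
\]
Put $\Sph_\theta:=\{\nu\in\Sph^2:\nu_3\ge\cos\theta\}$ and $\Gamma:=\partial\Sph_\theta$. For a bounded set $E\subset\R^3_+$ of finite perimeter and a bounded set $S\subset\overline{\R^3_+}$, define
\[
\E(E):=\int_{\partial^*E\cap\R^3_+}F(\nu_E)\,dA,\qquad \E^*(S):=\inf\{\E(E):\ S\subset E\text{ up to a null set}\}.
\]
Both functionals are invariant under horizontal translations and homogeneous of degree two. The divergence theorem gives $\E(\Omega)=\V_{1,\theta}$. The outer conormal of $\partial\Sigma$ is $\cos\theta\,n-\sin\theta\,e_3$, where $n$ is the outer normal of $\widehat{\partial\Sigma}$ in the wall. Hence the divergence theorem on $\Sigma$ yields
\begin{equation}\label{minkform}
\int_\Sigma H\ip{x}{\nu}\,dA=2\E(\Omega),\qquad \int_\Sigma H\nu\,dA=\sin\theta\,|\partial\Sigma|\,e_3 .
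\end{equation}

We refer to \cite{Sch} for support functions $h_C$, mixed area measures $S(C,C')$ and mixed volumes $V(C,C',C'')=\frac13\int h_C\,dS(C',C'')$. We have $0\le h_U\le F$, $h_U=F$ on $\Sph_\theta$, and $h_U(-e_3)=0$. A convex body minimizes every anisotropic perimeter among the sets which contain it. So for a convex body $C\subset\overline{\R^3_+}$ and $E\supset C$,
\begin{equation}\label{convlow}
\E(E)\ \ge\ \int_{\partial^*E}h_U(\nu_E)\,dA\ \ge\ 3V(C,C,U).
\end{equation}
Moreover $\E(C)=3V(C,C,U)$ if the normal of $C$ lies in $\Sph_\theta$ at almost every point of $\partial C\cap\R^3_+$.

\begin{prop}\label{calib}
Let $G,C\subset\R^3_+$ be bounded sets of finite perimeter.
\begin{enumerate}
\item If $Z:\overline{\R^3_+}\to W$ is smooth and $Z_3\le0$ on the wall, then
\[
\E(G\cup C)\le\E(G)+\int_{C\setminus G}\dive Z\,dx+\int_{\partial^*C\cap\R^3_+}\big(F(\nu_C)-\ip{Z}{\nu_C}\big)\,dA .
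\]
\item If $\nu_0\in\Sph_\theta$ and $R\in\R$, then $\E(G\cap\{\ip{x}{\nu_0}<R\})\le\E(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a field $Z$ with values in $W$, the integrand of
$\D(E):=\int_{\partial^*E\cap\R^3_+}(F(\nu_E)-\ip{Z}{\nu_E})\,dA$ is nonnegative. If $E_0$ is the trace of $E$ on the wall, then
\[
\E(E)=\D(E)+\int_E\dive Z\,dx+\int_{E_0}Z_3\,dA .
\]
Now (1) follows from $\D(G\cup C)\le\D(G)+\D(C)$. For (2) take $Z\equiv\xi(\nu_0)$. Then $Z_3\ge0$, and the boundary created by the cut does not contribute to $\D$.
\end{proof}

\subsection{Concavity along parallel sets}

We call a convex body $L$ \emph{admissible} if it is smooth, positively curved, rotationally symmetric about the $x_3$-axis, and its boundary points with outer normal in $\Gamma$ lie on the wall. Then $0\in\inte L$. If $\xi_L(\nu)\in\partial L$ denotes the point with outer normal $\nu$, then
\begin{equation}\label{sign}
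\ip{\xi_L(\nu)}{e_3}\quad\text{has the sign of}\quad\nu_3-\cos\theta .
\end{equation}
We write $L_+:=L\cap\{x_3\ge0\}$, and $\gamma$ for the gauge function of $L$.

\begin{prop}\label{concave}
Let $L$ be admissible. Let $S\subset\overline{\R^3_+}$ be a compact connected set which touches the wall, and let $K_0$ be its convex hull. Then, for every $\varepsilon>0$, the set $S_\varepsilon:=(S+\varepsilon\inte L)\cap\R^3_+$ satisfies
\[
\E^*(S_\varepsilon)\ \ge\ \E^*(S)+6\varepsilon\,V(K_0,L_+,U).
\]
\end{prop}

\begin{proof}
Put $p(\varepsilon):=\E^*(S_\varepsilon)$ and $Q:=\E(L_+)=3V(L_+,L_+,U)$. We will show that $p(\varepsilon)-Q\varepsilon^2$ is concave, and then estimate its slope at infinity. In Steps 1--3 we fix $\varepsilon>0$.

\emph{Step 1. A regular minimizer.} By Proposition \ref{calib}(2), the competitors may be confined to a fixed polytope. By compactness and lower semicontinuity there is $E\supset S_\varepsilon$ with $\E(E)=p(\varepsilon)$.

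For $x\in S$ let $C_x:=(x+\varepsilon\inte L)\cap\R^3_+$ and
\[
Z(y):=\chi\Big(\frac{\gamma(y-x)}{\varepsilon}\Big)\ \xi\Big(\frac{D\gamma}{|D\gamma|}(y-x)\Big),
\]
where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ near $0$, and $\chi(1)=1$. This field has values in $W$ and equals $\xi(\nu_{C_x})$ on $\partial C_x\cap\R^3_+$. It satisfies $\dive Z\le\kappa$, with $\kappa$ independent of $x$. On the wall we have $y_3-x_3\le0$, so $Z_3\le0$ there by \eqref{sign}. Proposition \ref{calib}(1) gives $\E(G\cup C_x)\le\E(G)+\kappa|C_x\setminus G|$ for every $G$. As $S_\varepsilon$ is a countable union of sets $C_x$, iteration and lower semicontinuity yield
\begin{equation}\label{almost}
\E(E)\le\E(G\cup S_\varepsilon)\le\E(G)+\kappa|S_\varepsilon\setminus G|\le\E(G)+\kappa|E\triangle G| .
\end{equation}

Thus $E$ is an almost-minimizer, with free boundary on the wall, of the elliptic integrand $|\nu|-\cos\theta\,\nu_3$. We use the regularity theorem for such sets in $\R^3$. After a modification on a null set, $E$ is open, $M:=\overline{\partial E\cap\R^3_+}$ is a compact $C^{1,\alpha}$ surface whose boundary is its intersection with the wall, and its outer normal satisfies $\nu\in\Gamma$ along $\partial M$. At the wall this is due to De Philippis--Maggi, \cite{DM1} and \cite[Theorem 1.5]{DM2}, extending Taylor \cite{Tay}. For interior points see \cite[Part III]{Maggi}.

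In addition, $M$ is of class $W^{2,m}$ for every $m<\infty$. Indeed, near a boundary point, and after a rotation about the vertical axis, $M$ is a graph $x_2=u(x_1,x_3)$ over a half-disc. By \eqref{almost}, $u$ is a weak solution of a mean curvature equation with bounded right-hand side and the natural boundary condition. The difference quotients of $u$ in $x_1$ therefore solve linear conormal problems with uniformly H\"older coefficients, whose right-hand sides are divergences of uniformly bounded fields. Hence they are locally bounded in $W^{1,m}$, and the equation controls $u_{33}$. Interior points are treated in the same way.

\emph{Step 2. The degree of the Gauss map.} The open set $S_\varepsilon$ is connected: for small $\eta>0$ it contains the connected set $S+\eta e_3$, which meets every $C_x$. Discarding a component of $E$ disjoint from $S_\varepsilon$ would decrease $\E$, and so would filling in a bounded component of $\R^3_+\setminus\overline E$. Hence $E$ and $\R^3_+\setminus\overline E$ are both connected. Every component of $M$ separates the half-space, so $M$ is connected. Since $S$ touches the wall, $M$ has $k\ge1$ boundary circles. They bound the trace $E_0$ of $E$ on the wall. The Euler characteristics satisfy
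\[
\chi(M)\le2-k\le\chi(E_0)\le k .
\]

As $\nu(\partial M)\subset\Gamma$, the Gauss map has a constant degree $d_+$ over the interior of $\Sph_\theta$, and a constant degree $d_-$ over $\Sph^2\setminus\Sph_\theta$. The tangent field $e_3-\nu_3\nu$ points inward along $\partial M$ and vanishes exactly where $\nu=\pm e_3$. So the Poincar\'e--Hopf theorem gives $d_++d_-=\chi(M)$. The map $(\nu_1,\nu_2):M\to\R^2$ has degree $d_+-d_-$ at the origin, and on $\partial M$ it is a positive multiple of the outer normal of $E_0$. So $d_+-d_-=\chi(E_0)$. It follows that $d_+\le1$ and $d_-\le0$.

Let $B:=d(\xi_L\circ\nu)$, an endomorphism field of $TM$ with $|B|\in L^m$ for all $m<\infty$. The positive function $F\det d\xi_L$ on $\Sph^2$ has integral $Q$ over $\Sph_\theta$. By the degree formula,
\begin{equation}\label{GB}
\int_MF(\nu)\det B\,dA=d_+Q+d_-\int_{\Sph^2\setminus\Sph_\theta}F\det d\xi_L\ \le\ Q .
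\end{equation}

\emph{Step 3. Two competitors.} Let $Y$ be the closure of $\R^3_+\setminus\overline E$. For $0<\delta<\varepsilon$ put
\[
E^+:=(\overline E+\delta\inte L)\cap\R^3_+,\qquad E^-:=\R^3_+\setminus(Y-\delta L).
\]
If $x\in S$, $l\in\inte L$ and $x+(\varepsilon+\delta)l\in\R^3_+$, then also $x+\varepsilon l\in\R^3_+$. Hence $S_{\varepsilon+\delta}\subset E^+$. The open set $S+\varepsilon\inte L$ does not meet $Y$, hence $S_{\varepsilon-\delta}\subset E^-$.

Let $y\in\partial E^+\cap\R^3_+$. Then $y-\delta L$ touches $\overline E$ from outside at some point $x$. So $y=x+\delta\xi_L(N)$, where $N$ is an outer unit normal of $\overline E$ at $x$. If $x$ were on the wall, then $N$ would be $-e_3$, or a nonnegative combination of $-e_3$ and $\nu(x)\in\Gamma$. This would give $N_3\le\cos\theta$ and, by \eqref{sign}, $y_3\le0$, which is false. So $x\in M\setminus\partial M$ and $N=\nu(x)$.

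Similarly, a point $y\in\partial E^-\cap\R^3_+$ has the form $y=x-\delta\xi_L(N)$, where $-N$ is an outer unit normal of $Y$ at $x$. If $x$ were on the wall, then $N$ would be $e_3$, or a nonnegative combination of $e_3$ and $\nu(x)\in\Gamma$, and again $y_3\le0$. So $x\in M\setminus\partial M$ and $N=\nu(x)$.

Thus $\partial E^\pm\cap\R^3_+$ is contained in the image of $M$ under $x\mapsto x\pm\delta\xi_L(\nu(x))$. At points of the reduced boundary the outer normal of $E^\pm$ is $\nu(x)$, because $x\pm\delta L$ touches $\partial E^\pm$ from one side. The area formula for $W^{1,m}$ maps, $m>2$, shows that $E^\pm$ has finite perimeter and that
\[
p(\varepsilon\pm\delta)\le\E(E^\pm)\le\int_MF(\nu)\,|\det(I\pm\delta B)|\,dA .
\]
The determinant $1\pm\delta\tr B+\delta^2\det B$ can be negative only where $\delta|B|\ge1$, and there its modulus is at most $4\delta^2|B|^2$. As $|B|\in L^2$, removing the absolute value costs $o(\delta^2)$. With \eqref{GB} we get $p(\varepsilon+\delta)\le p(\varepsilon)+O(\delta)$ and
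\begin{equation}\label{second}
p(\varepsilon+\delta)+p(\varepsilon-\delta)-2p(\varepsilon)\le2Q\delta^2+o(\delta^2).
\end{equation}

\emph{Step 4. The slope at infinity.} The function $p$ is nondecreasing. It is right-continuous by Step 3, and left-continuous by compactness and lower semicontinuity. Therefore \eqref{second} implies that $p(\varepsilon)-Q\varepsilon^2$ is concave on $(0,\infty)$.

We claim that there is a constant $C$ such that $K_0+(\varepsilon-C/\varepsilon)L\subset S+\varepsilon\inte L$ for large $\varepsilon$. Let $y$ belong to the left side and put $\lambda:=\min_{x'\in K_0}\gamma(y-x')$. The case $\lambda\le\varepsilon/2$ is clear, as $K_0$ is bounded. Otherwise $y=x'+\lambda\xi_L(N)$ for some $N$ and some $x'\in K_0$ which maximizes $\ip{\cdot}{N}$ on $K_0$. Choose $x\in S$ with $\ip{x}{N}=\ip{x'}{N}$. Since $D\gamma(\xi_L(N))$ is parallel to $N$, Taylor's formula gives $\gamma(y-x)\le\lambda+O(1/\lambda)$, and the claim follows.

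Applying \eqref{convlow} to the convex body $K_0+(\varepsilon-C/\varepsilon)L_+$, we find
\[
p(\varepsilon)-Q\varepsilon^2\ge6\varepsilon V(K_0,L_+,U)-O(1)\qquad\text{as }\varepsilon\to\infty .
\]
So every slope of the concave function on the left is at least $6V(K_0,L_+,U)$. Since $p(0+)\ge\E^*(S)$ and $Q>0$, the proposition follows.
\end{proof}

\subsection{A lower bound for the total mean curvature}

We associate with $\Omega$ the convex body
\begin{equation}\label{hull}
K:=\Big\{x\in\overline{\R^3_+}:\ \ip{x}{\nu}\le\max_{\overline\Omega}\ip{\cdot}{\nu}\ \text{ for all }\nu\in\Sph_\theta\Big\}\supset\overline\Omega .
\end{equation}
At every point of $\partial K\cap\R^3_+$ one of the constraints is active. Hence
\begin{equation}\label{hullarea}
\E^*(\Omega)\le\E(K)=3V(K,K,U).
\end{equation}

\begin{prop}\label{key}
Let $\Sigma$ be a capillary surface such that $\Omega$ is connected. If $t>0$ and $z+tK\subset U$, then
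\[
\int_\Sigma|H|\,dA-\sin\theta\cos\theta\,|\partial\Sigma|\ \ge\ 6\big(V(K,U_{z_3},U)-tV(K,K,U)\big)+2t\,\E(\Omega).
\]
\end{prop}

\begin{proof}
Since $K$ touches the wall, we have $z_3\ge0$. Write $z=z'+z_3e_3$ and $L^0:=U_{z_3}-z_3e_3$. For $x\in\Sigma$ the point $z+tx$ lies in $W$, so
\[
f:=F(\nu)-\ip{z+tx}{\nu}\ge0\quad\text{on }\Sigma .
\]
We first prove
\begin{equation}\label{Gest}
\int_\Sigma H^+f\,dA\ \ge\ 6V(K,L^0,U)-2t\,\E^*(\Omega).
\end{equation}

Approximate $L^0$ by smooth, positively curved bodies of revolution. For $\nu\in\Gamma$ the support point of $L^0$ is unique and lies on the wall. Hence the approximating bodies become admissible after vertical translations which tend to $0$. So for every $\eta>0$ there is an admissible $L$ such that $L$ and $L_+$ are within Hausdorff distance $\eta$ of $L^0$. In particular,
\begin{equation}\label{hL}
h_L(\nu)\le F(\nu)-z_3\nu_3+\eta\qquad\text{for all }\nu\in\Sph^2 .
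\end{equation}

The field $\xi(\nu)$ is transversal to $\Sigma$, and it is tangent to the wall along $\partial\Sigma$. So $(x,\tau)\mapsto x+\tau\xi(\nu(x))$ defines coordinates on a neighborhood of $\Sigma$ in $\overline{\R^3_+}$. In these coordinates $\Omega=\{\tau<0\}$, and $D\tau=\nu/F(\nu)$ on $\Sigma$. For small $\varepsilon>0$ let
\[
\Omega_\varepsilon:=\Omega\cup\Big\{0\le\tau<\varepsilon\,\frac{f+2\eta}{F(\nu)}\Big\},\qquad S:=(1-\varepsilon t)\overline\Omega-\varepsilon z' .
\]
A point of $S_\varepsilon$ has the form $x+\varepsilon(l-tx-z')$ with $x\in\overline\Omega$ and $l\in L$. It lies in $\Omega$ unless $x$ is within distance $O(\varepsilon)$ of $\Sigma$. In that case \eqref{hL} shows that its $\tau$-coordinate is at most $\varepsilon(f+\eta)/F(\nu)+O(\varepsilon^2)$. Hence $S_\varepsilon\subset\Omega_\varepsilon$ for small $\varepsilon$.

Let $Z(x,\tau):=\xi(\nu(x))$, multiplied by a cut-off function of $\tau$ which equals $1$ near $0$. Then $Z$ has values in $W$, $Z_3=0$ on the wall, and $\dive Z=H$ on $\Sigma$. On $\partial\Omega_\varepsilon\cap\R^3_+$, with outer normal $\nu_\varepsilon$, we have
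\[
F(\nu_\varepsilon)-\ip{Z}{\nu_\varepsilon}=1-\ip{\nu}{\nu_\varepsilon}=O(\varepsilon^2).
\]
Apply Proposition \ref{calib}(1) with $C=\Omega_\varepsilon$, and take the infimum over all $G\supset\Omega$. This gives
\[
\E^*(S_\varepsilon)\le\E^*(\Omega)+\int_{\Omega_\varepsilon\setminus\Omega}(\dive Z)^+dx+O(\varepsilon^2)
=\E^*(\Omega)+\varepsilon\int_\Sigma H^+(f+2\eta)\,dA+O(\varepsilon^2).
\]
On the other hand, if $K_0$ is the convex hull of $\overline\Omega$, Proposition \ref{concave} gives
\[
\E^*(S_\varepsilon)\ge(1-\varepsilon t)^2\E^*(\Omega)+6\varepsilon(1-\varepsilon t)V(K_0,L_+,U).
\]
Letting $\varepsilon\to0$ and then $\eta\to0$, we obtain \eqref{Gest} with $K_0$ in place of $K$.

The support points of $L^0+U$ with normal outside $\Sph_\theta\cup\{-e_3\}$ all lie on a circle. So the area measure of $L^0+U$, and with it $S(L^0,U)$, is concentrated on $\Sph_\theta\cup\{-e_3\}$. On this set $h_{K_0}=h_K$. Thus $V(K_0,L^0,U)=V(K,L^0,U)$, and \eqref{Gest} is proved.

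Finally, $-\ip{z+tx}{\nu}\le F(-\nu)$ on $\Sigma$, so
\[
|H|-\cos\theta\,H\nu_3=H^+F(\nu)+H^-F(-\nu)\ge H^+f+H\ip{z+tx}{\nu}.
\]
Integrating and using \eqref{minkform}, we get
\[
\int_\Sigma|H|\,dA-\sin\theta\cos\theta\,|\partial\Sigma|\ge\int_\Sigma H^+f\,dA+2t\,\E(\Omega)+z_3\sin\theta\,|\partial\Sigma| .
\]
The last term is nonnegative, and the assertion follows from \eqref{Gest} and \eqref{hullarea}.
\end{proof}

\section{A Bonnesen-type inequality and the Minkowski inequality}\label{sec3}

Let $K\subset\overline{\R^3_+}$ be a convex body which touches the wall. Put
\[
r:=V(K,U,U)>0,\qquad a:=V(K,K,U)>0 .
\]

\subsection{Inner parallel bodies}

The sets $P_t:=\{z:\ z+tK\subset U\}$, $t\ge0$, are nonempty precisely for $t$ in some interval $[0,T]$. On this interval define
\[
\zeta(t):=\min_{z\in P_t}z_3,\qquad \ell(t):=r-V(K,U_{\zeta(t)},U)\ge0,\qquad j(t):=r-ta-\ell(t).
\]
Thus $\ell$ is the loss caused by truncation. If $z$ is a lowest point of $P_t$, then \eqref{bonnineq} reads $4tj(t)\ge\bt$.

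\begin{prop}\label{inner}
We have $j\ge0$ on $[0,T]$ and $\displaystyle\bt\le\frac3r\int_0^Tj(t)^2\,dt$.
\end{prop}

\begin{proof}
The volume formula for inner parallel bodies \cite[Section 7.5]{Sch} states that
\[
|U|=3\int_0^TV(P_t,P_t,K)\,dt .
\]
By Minkowski's quadratic inequality, $r\,V(P_t,P_t,K)\le V(P_t,U,K)^2$. Since $P_t+tK\subset U_{\zeta(t)}$, monotonicity of mixed volumes gives $0\le V(P_t,U,K)\le j(t)$.
\end{proof}

If $\theta\le\pi/2$, the center of $W$ is not above the wall. Then $z\in P_t$ implies $z-z_3e_3\in P_t$, and therefore $\ell\equiv0$.

\subsection{The loss for obtuse angles}

In this subsection $\theta>\pi/2$, $c:=-\cos\theta$ and $s:=\sin\theta$. For $t\in[0,T]$ let
\[
\beta(t):=\max\{c-z_3:\ z+tK\subset W\},\qquad\sigma(t):=\sqrt{1-\beta(t)^2}.
\]
In other words, $\beta(t)$ is the greatest height of the center of a unit ball containing $tK$. We have $\beta\le1=\beta(0)$, because $K$ touches the wall. We have $\beta\ge0$, because the circumcenter of $tK$ belongs to $tK$. The function $\beta$ is concave and upper semicontinuous, hence continuous.

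\begin{prop}\label{sigma}
$\sigma(t)^2$ is a convex function of $t^2$ which vanishes at $0$. In particular, $\sigma(t)/t$ is nondecreasing.
\end{prop}

\begin{proof}
Fix $t_1\in(0,T)$ and let $z^1$ attain $\beta(t_1)$. By the Lagrange multiplier rule there is a probability measure $\mu$ on $\{x\in K:\ z^1+t_1x\in\partial W\}$ whose barycenter $\bar x$ is such that $z^1+t_1\bar x-ce_3$ is a negative multiple of $e_3$. Put $\omega:=\int|x-\bar x|^2d\mu$. Whenever $z+tK\subset W$, we have
\[
1\ge\int|z+tx-ce_3|^2d\mu=|z+t\bar x-ce_3|^2+t^2\omega .
\]
Hence $0\le\beta(t)\le t\bar x_3+\sqrt{1-t^2\omega}$ on $[0,T]$, with equality on the right at $t_1$. Since $\bar x_3\ge0$, the square of this majorant,
\[
1+t^2(\bar x_3^2-\omega)+2\bar x_3\sqrt{t^2-t^4\omega},
\]
is a concave function of $t^2$. As $t_1$ was arbitrary, $\beta^2$ is a concave function of $t^2$.
\end{proof}

For $\sigma\in[s,1]$ let $U^\sigma$ be the part of $W$ above its lower parallel circle of radius $\sigma$, so that $U^s=U$. Define
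\[
\Lambda(\sigma):=r-V(K,U^\sigma,U)\quad\text{on }[s,1],\qquad\Lambda:=0\quad\text{on }[0,s].
\]
Since $P_t=\{z:\ z+tK\subset W,\ z_3\ge0\}$, we have $\zeta(t)=(c-\beta(t))^+$. Therefore
\begin{equation}\label{comp}
\ell(t)=\Lambda(\sigma(t)).
\end{equation}

\begin{prop}\label{Lambda}
The continuous function $\Lambda$ has the following properties.
\begin{enumerate}
\item It is a nondecreasing convex function of $\sigma^2$, and it is $C^1$ on $(s,1)$.
\item $\sigma^{-14/5}\Lambda(\sigma)$ is nondecreasing.
\item If $s<\sigma<(1+\tau)\sigma\le1$, then
\[
\Lambda((1+\tau)\sigma)\ge\Lambda(\sigma)+\tau\sigma\Lambda'(\sigma)+\tfrac45(3\tau^2+\tau^3)\Lambda(\sigma).
\]
\item $\Lambda(\sigma)\le r/36$ for $\sigma\le2/3$, and $3\Lambda(\sigma)<r\,(2-1/\sigma)^3$ for $\sigma\ge2/3$.
\end{enumerate}
\end{prop}

\begin{proof}
Neither $r$ nor $\Lambda$ changes if $K$ is replaced by its Minkowski average over the rotations about the $x_3$-axis. So we assume that $K$ is a body of revolution.

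Let $C$ be a convex body of revolution, and consider the directions which make an angle $\varphi\in(0,\pi/2)$ with $-e_3$. Let $h_C(\varphi)$ be the support function in these directions, and $\varrho_C(\varphi)$ the radius of the corresponding circle of support points. The function $\varrho_C$ is defined for all but countably many $\varphi$. It is nondecreasing in $\varphi$ and Minkowski additive in $C$, and
\[
\frac{d}{d\varphi}\,\frac{h_C}{\cos\varphi}=\frac{\varrho_C}{\cos^2\varphi}.
\]
Over the directions within angle $\varphi$ of $-e_3$, the integral of $|\nu_3|$ with respect to $S(C,C)$ is the projected area $\pi\varrho_C(\varphi)^2$. By polarization, the same integral with respect to $S(K,U)$ is $\pi\varrho_K(\varphi)\varrho_U(\varphi)$.

We have $\varrho_{U^\sigma}=\max(\sin\varphi,\sigma)$, and $h_U=h_{U^\sigma}$ at angles greater than $\arcsin\sigma$. At smaller angles,
\[
h_U(\varphi)-h_{U^\sigma}(\varphi)=\cos\varphi\int_\varphi^{\arcsin\sigma}\frac{\sigma-\varrho_U(\varphi')}{\cos^2\varphi'}\,d\varphi' .
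\]
Insert this in $\Lambda=\frac13\int(h_U-h_{U^\sigma})\,dS(K,U)$, use Fubini's theorem, and substitute $x=\sin\varphi'$. For $s<\sigma<1$ we get
\begin{equation}\label{Lform}
\Lambda(\sigma)=\int_0^\sigma w(x)\,x_s(\sigma-x_s)\,dx,\qquad x_s:=\max(x,s),\quad w(x):=\frac{\pi\,\varrho_K(\arcsin x)}{3(1-x^2)^{3/2}} .
\end{equation}
The weight $w$ is nonnegative and nondecreasing. On $(s,1)$ we have $\Lambda'=\int_0^\sigma wx_s\,dx$, and $\Lambda''=\sigma w(\sigma)$ almost everywhere. Thus $0\le\Lambda'\le\sigma\Lambda''$, which proves (1).

Next,
\[
\sigma\Lambda'-\tfrac{14}5\Lambda=\int_0^\sigma w\,x_s\big(\sigma-\tfrac{14}5(\sigma-x_s)\big)\,dx .
\]
The last factor is nondecreasing in $x$. Let $x_0\in[0,\sigma)$ be the first point where it is nonnegative. Replacing $w$ by $w(x_0)$ does not increase the integral, and gives
\[
\tfrac1{30}\,w(x_0)\,(\sigma^3-27\sigma s^2+56s^3).
\]
For $\sigma>0$ this cubic has its minimum $2s^3$ at $\sigma=3s$. This proves (2).

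From \eqref{Lform},
\[
\Lambda(\sigma)\le\tfrac16w(\sigma)(\sigma^3+3\sigma s^2-4s^3)\le\tfrac5{24}w(\sigma)\sigma^3 .
\]
Since $\Lambda''(x)\ge xw(\sigma)$ for $x>\sigma$, Taylor's formula gives
\[
\Lambda((1+\tau)\sigma)-\Lambda(\sigma)-\tau\sigma\Lambda'(\sigma)\ge\tfrac16w(\sigma)\sigma^3(3\tau^2+\tau^3),
\]
and (3) follows.

For (4), let $R$ be the largest radius of a horizontal disc in $K$, and put
\[
\psi:=\arcsin s-cs=\int_0^s\frac{2x^2}{\sqrt{1-x^2}}\,dx .
\]
Comparison with this disc gives $r\ge\frac R3\int_{\Sph_\theta}\sqrt{1-\nu_3^2}=\frac{\pi R}3(\pi-\psi)$. Since $\varrho_K\le R$, we have $\Lambda'\le\frac{\pi R}3\big((1-\sigma^2)^{-1/2}-c\big)$ on $(s,1)$. So $\Lambda(\sigma)\le\frac{\pi R}3(\arcsin\sigma-c\sigma-\psi)$ for $\sigma\ge s$. For such $\sigma$, for $0<k<\frac12$ and $s_0:=\sigma/(2-2k)$, it follows that
\begin{align*}
\frac{3}{\pi R}\big(\Lambda(\sigma)-kr\big)&\le\arcsin\sigma-\sigma-k\pi+\int_0^s\frac{\sigma x(1-x/s_0)}{\sqrt{1-x^2}}\,dx\\
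&\le\arcsin\sigma-\sigma-k\pi+\frac{\sigma s_0^2}{6\sqrt{1-s_0^2}} .
\end{align*}
For $(\sigma,k)=(\frac23,\frac1{36})$ the last line is less than $0.064-0.087+0.014<0$. For $(\sigma,k)=(1,\frac29)$ it is less than $0.571-0.698+0.090<0$. Hence $\Lambda(\frac23)\le r/36$, which is trivial if $s>\frac23$, and $\Lambda(1)\le2r/9$. By convexity, for $\frac23\le\sigma\le1$,
\[
\frac{3\Lambda(\sigma)}r\le\frac1{12}+\frac74\Big(\sigma-\frac23\Big)<\frac18+\frac{27}{16}\Big(\sigma-\frac23\Big)\le\Big(2-\frac1\sigma\Big)^3 .
\]
The last inequality holds because the derivative of $(2-1/\sigma)^3$ is at least $27/16$ on this interval.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{bonn}]
By \eqref{comp} and Propositions \ref{sigma} and \ref{Lambda}, $\ell$ is a continuous, nondecreasing, convex function of $t^2$, and $t^{-14/5}\ell(t)$ is nondecreasing. This is also true for $\theta\le\pi/2$, where $\ell\equiv0$. After a dilation of $K$ we may assume that $tj(t)$ attains its positive maximum over $[0,T]$ at $t=1$. We must compare $4j(1)$ with $\bt$. Put
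\[
q:=\frac{j(1)}r\in(0,1],\qquad u:=\frac{\ell(1)}r,\qquad v:=q-\frac ar,\qquad\text{so that}\quad2q=1+v-u .
\]
Maximality gives $\ell'(1-)\le rv$, and also $rv\le\ell'(1+)$ if $T>1$. In particular $v\ge\frac{14}5u\ge0$. With $\delta(t):=\ell(t)/r-u-v(t-1)$ we have
\begin{equation}\label{jdelta}
0\le j(t)/r=q(2-t)-\delta(t)\qquad\text{on }[0,T].
\end{equation}

\emph{Step 1. Lower bounds for $\delta$.} Convexity in $t^2$ gives $\ell(t)/r\ge u+\frac v2(t^2-1)$, that is, $\delta(t)\ge\frac v2(t-1)^2$. So $\delta\ge0$, and $T\le2$ by \eqref{jdelta}. We claim that, for $\tau>0$ and arguments in $[0,T]$,
\begin{equation}\label{deltas}
\delta(1-\tau)\ge(v\tau-u)^+,\qquad\delta(1+\tau)\ge\tfrac12v\tau^2,\qquad\delta(1+\tau)\ge\tfrac45u(3\tau^2+\tau^3).
\end{equation}
The first bound follows from $\ell\ge0$ and $\delta\ge0$, and the second was just proved.

For the third we may assume $u>0$ and $T>1$. Then $\theta>\pi/2$ and $s<\sigma_1:=\sigma(1)\le1/T$. Write $\Lambda(\sigma)=\lambda(\sigma^2)$, and let $b$ be the right derivative of $\sigma(t)^2$ with respect to $t^2$ at $t=1$. By Proposition \ref{sigma}, $b\ge\sigma_1^2$ and
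\[
\sigma(t)^2\ge\sigma_1^2t^2+(b-\sigma_1^2)(t^2-1)\qquad\text{for }t=1+\tau .
\]
As $\lambda$ is convex and nondecreasing, and $t^2-1\ge2\tau$,
\[
\ell(t)\ge\Lambda(\sigma_1t)+2\tau\lambda'(\sigma_1^2)(b-\sigma_1^2)=\Lambda(\sigma_1t)+\tau\big(\ell'(1+)-\sigma_1\Lambda'(\sigma_1)\big).
\]
Proposition \ref{Lambda}(3) and $\ell'(1+)\ge rv$ now give the third bound.

\emph{Step 2. The case $v=0$.} Here $u=0$ and $q=\frac12$. By Proposition \ref{inner} and \eqref{jdelta},
\[
\bt\le3r\int_0^T(1-t/2)^2\,dt\le2r=4j(1).
\]
If $\bt=4j(1)$, then $T=2$ and $r=\bt/2$. This is the second alternative of the theorem, with $\rho=\frac12$.

\emph{Step 3. Reduction of the case $v>0$.} By Proposition \ref{inner}, the strict inequality $\bt<4j(1)$ will follow from
\begin{equation}\label{goal}
3\int_0^T(j/r)^2\,dt<4q .
\end{equation}
Put $\epsilon:=u/v\in[0,\frac5{14}]$ and $X:=v/q\in(0,1)$. The first bound in \eqref{deltas} gives
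\[
3\int_0^1(j/r)^2\,dt\le3\int_0^1\big(q(1+\tau)-v(\tau-\epsilon)^+\big)^2d\tau=7q^2-qv(1-\epsilon)^2(5+\epsilon)+v^2(1-\epsilon)^3 .
\]
Define $\Psi$ by $3\int_1^T(j/r)^2dt=q^2-q\Psi$. Since $2q-1=v(1-\epsilon)$, we see that \eqref{goal} follows from
\begin{equation}\label{goal2}
\Psi+J>0,\qquad J:=v\big[1-5\epsilon+3\epsilon^2+\epsilon^3-X(1-\epsilon)^3\big].
\end{equation}

We record two estimates. First, suppose that $g$ is a function on $[0,1]$ with $g(\tau)\le\delta(1+\tau)$ for $0\le\tau\le T-1$. Then $(j/r)^2\le(q(1-\tau)-g)^2$ at $t=1+\tau$, by \eqref{jdelta}. Extending the integral to $0\le\tau\le1$, we get
\begin{equation}\label{Psi}
\Psi\ge6\int_0^1(1-\tau)g\,d\tau-\frac3q\int_0^1g^2\,d\tau .
\end{equation}
Second,
\begin{equation}\label{Jlow}
J\ge-3uq .
\end{equation}
Indeed, put $Y:=q/(1-\epsilon)\le1/(1-\epsilon)$. Using $X(1-\epsilon)=2-1/q$, we find
\[
J+3uq=v(1-\epsilon)\Big[\frac1Y+3\epsilon Y-(1+\epsilon)^2\Big].
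\]
If $\epsilon\le\frac15$, the function $1/Y+3\epsilon Y$ decreases for $0<Y\le1/(1-\epsilon)$. So it is at least $1-\epsilon+3\epsilon/(1-\epsilon)\ge(1+\epsilon)^2$. If $\frac15\le\epsilon\le\frac5{14}$, it is at least $2\sqrt{3\epsilon}$, and the concave function $2\sqrt{3\epsilon}-(1+\epsilon)^2$ is positive at both ends of this interval. This proves \eqref{Jlow}.

\emph{Step 4. Proof of \eqref{goal2}.} We distinguish three cases.

\emph{Case 1: $u>\frac1{36}$.} Then $\theta>\pi/2$, and Proposition \ref{Lambda}(4) gives $\sigma(1)>\frac23$ and $3u<(2-1/\sigma(1))^3$. By Proposition \ref{sigma}, $T\le1/\sigma(1)$. Using $\delta\ge0$ in \eqref{jdelta}, we get $\Psi\ge q(2-T)^3>3uq$, and \eqref{Jlow} concludes.

\emph{Case 2: $u\le\frac1{36}$ and $X\ge\frac12$.} Take $g=\frac12v\tau^2$ in \eqref{Psi}. Then
\[
\Psi\ge q\Big(\frac X4-\frac{3X^2}{20}\Big)\ge\frac7{80}\,q>3uq,
\]
and again \eqref{Jlow} concludes.

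\emph{Case 3: $u\le\frac1{36}$ and $X<\frac12$.} Take $g=\frac45u(3\tau^2+\tau^3)$ in \eqref{Psi}. We have
\[
\int_0^1(1-\tau)(3\tau^2+\tau^3)\,d\tau=\frac3{10},\qquad\int_0^1(3\tau^2+\tau^3)^2\,d\tau=\frac{103}{35},
\]
so $\Psi\ge1.44\,u-5.66\,u^2/q$. Therefore
\[
\frac{\Psi+J}v\ge m(\epsilon)-X\big[(1-\epsilon)^3+5.66\,\epsilon^2\big],\qquad m(\epsilon):=1-3.56\,\epsilon+3\epsilon^2+\epsilon^3 .
\]
The bracket is convex in $\epsilon$, and it is at most $1$ at $\epsilon=0$ and at $\epsilon=\frac5{14}$. So it suffices to show that $m(\epsilon)>X$.

The function $m$ is convex, with $m(\frac5{14})>0.156$ and $m'(\frac5{14})<-1$. Hence on $[0,\frac5{14}]$ it is decreasing and $m(\epsilon)\ge0.513-\epsilon$. If $\epsilon\le\frac17$, then $m(\epsilon)\ge m(\frac17)>\frac12>X$. If $\frac17\le\epsilon\le\frac5{14}$, we use $1/v=\epsilon/u\ge36\epsilon$ to get
\[
X=\frac2{1/v+1-\epsilon}\le\frac2{1+35\epsilon}<0.513-\epsilon\le m(\epsilon).
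\]
The strict inequality holds because the concave function $(1+35\epsilon)(0.513-\epsilon)$ exceeds $2.1$ at both ends of the interval. This proves \eqref{goal2} and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mathcal M:=\int_\Sigma|H|\,dA-\sin\theta\cos\theta\,|\partial\Sigma|$. Then \eqref{mink} is the inequality $\mathcal M\ge2\sqrt{3\bt\E(\Omega)}$. The cap of radius $\rho$ has $\E(\Omega)=3\rho^2\bt$ and $\mathcal M=\int_\Sigma HF(\nu)\,dA=6\rho\bt$, so it gives equality.

Assume first that $\Omega$ is connected. Apply Theorem \ref{bonn} to the body $K$ in \eqref{hull}, and put $j:=V(K,U_{z_3},U)-tV(K,K,U)>0$. By Proposition \ref{key},
\begin{equation}\label{chain}
\mathcal M\ \ge\ 6j+2t\,\E(\Omega)\ \ge\ 2\sqrt{12\,tj\,\E(\Omega)}\ \ge\ 2\sqrt{3\bt\,\E(\Omega)} .
\end{equation}

Suppose that equality holds throughout \eqref{chain}, and let $\rho=1/(2t)$. Then $4tj=\bt$ and $\E(\Omega)=3j/t=3\rho^2\bt$. By Theorem \ref{bonn}, $K\subset x_0+\rho U$ for some $x_0$, and $V(K,U,U)=V(x_0+\rho U,U,U)$. So the support functions of $K$ and $x_0+\rho U$ agree on the support $\Sph_\theta\cup\{-e_3\}$ of $S(U,U)$. Agreement at $-e_3$ shows that $x_0$ lies on the wall. For $\nu\in\Sph_\theta$, the set $\overline\Omega\subset x_0+\rho W$ reaches the support plane of this ball with normal $\nu$, so it contains the point $x_0+\rho\,\xi(\nu)$. Hence $\Sigma$ contains a whole spherical cap of radius $\rho$. This cap already contributes $3\rho^2\bt$ to $\E(\Omega)=\int_\Sigma F(\nu)\,dA$. Since $F>0$, it is all of $\Sigma$.

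In general, $\mathcal M$ and $\E$ are additive over the components of $\Omega$. A component which touches the wall satisfies \eqref{chain}. A component which does not touch it satisfies the same inequality by \eqref{closed}, because $3\bt<4\pi$. Since the square root is strictly subadditive, \eqref{mink} holds, and it is strict when $\Omega$ is disconnected.
\end{proof}

\end{document}
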